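\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\SA}{\ensuremath{\mathrm{SA}}}
\newcommand{\LCP}{\ensuremath{\mathrm{LCP}}}
\newcommand{\BWT}{\ensuremath{\mathrm{BWT}}}
\newcommand{\LF}{\ensuremath{\mathrm{LF}}}
\newcommand{\Tag}{\ensuremath{\mathrm{Tag}}}
\newcommand{\len}{\ensuremath{\mathrm{len}}}
\newcommand{\up}{\ensuremath{\mathrm{up}}}
\newcommand{\down}{\ensuremath{\mathrm{down}}}

\title{Wheeler maps from linked lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pangenomic read aligners need the distinct locations, or tags, at which pieces of a read occur in a collection of genomes. Bal\'a\v{z} et al.\ proved that a tagged text $T[1..n]$ can be indexed in $O(g+r+t)$ space so that, after $O(m\log n)$ work on a pattern $P[1..m]$, the $k$ distinct tags of any substring $P[i..j]$ can be listed in $O(k)$ time. Here $g$ is the size of a straight-line program for $T$, and $r$ and $t$ count the runs in its Burrows-Wheeler Transform and its tag array. Their proof combines range-successor queries, a family of succinct trees, range-minimum queries and document listing. We prove the same theorem with none of these. A query walks along two linked lists and collects at most $4k+1$ tags. The lists are built by one greedy rule, and a short counting argument shows that they fit in $O(t)$ space.
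\end{abstract}

\section{Introduction}
\label{sec:introduction}

To align a read to a pangenome, one first looks for exact matches between the read and a collection of similar genomes. Compressed indexes such as those of Rossi et al.~\cite{moni} and Boucher et al.~\cite{phoni} find these matches in $O(g+r)$ space, where $g$ is the number of rules in a straight-line program (SLP) for the collection and $r$ is the number of runs in its Burrows-Wheeler Transform (BWT). A match may have thousands of occurrences, however, that correspond to only a few places in the pangenome graph. The aligner needs just those few places.

Bal\'a\v{z} et al.~\cite{wheelermaps} modelled this by giving each position of a text $T[1..n]$ a \emph{tag}, such as a vertex of the graph. An occurrence of a string inherits the tag of its first position. Their index, the \emph{Wheeler map}, receives a pattern $P[1..m]$, preprocesses it, and then answers queries $(i,j)$ with the $k$ distinct tags of the occurrences of $P[i..j]$. Their main theorem gives $O(g+r+t)$ space, $O(m\log n)$ preprocessing time and $O(k)$ query time, where $t$ is the number of runs that the tags form in BWT order.

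The difficulty is the query time. Muthukrishnan's document-listing structure~\cite{muthu} reports the distinct tags in a range of runs in $O(k)$ time, but it must be told where the range begins and ends. Bal\'a\v{z} et al.\ find the ends with range-successor queries~\cite{sorted}, which take $O(\log^\epsilon t)$ time and are too slow when $k$ is small. They therefore show that the possible ranges form a hierarchy, encode one succinct forest of ranges for each value of $k$ up to $\log^\epsilon t$, and select the right forest with the help of a succinct range-minimum structure. A second derivation in their paper, through counting the tags, also relies on the forests and on range-successor queries. Later work on tag arrays~\cite{tagarrays,eskandar,olbrich} starts from the BWT interval of a match, which is not available here, and we know of no other proof of the theorem.

\paragraph*{Our contribution.}
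We give a self-contained proof that never looks for the ends of the range. A query starts at one occurrence and walks away from it in both directions along linked lists of runs. Each link stores the length of a longest common prefix (LCP), so a walk stops at the first link whose value is below $j-i+1$. The lists skip enough repeated tags that each walk visits at most $2k$ cells, and they share enough cells to fit in $O(t)$ space (Lemma~\ref{lem:lists}). The same procedure handles every $k$. Apart from the definition and basic properties of the BWT, the only result we import is the balancing theorem for SLPs, which the original proof also uses.

The simplification lies in the query stage. Our preprocessing of the pattern is essentially that of Bal\'a\v{z} et al., which in turn follows~\cite{refining,moni,phoni}, and we prove it again for completeness. The lists have precedents too. The closest is due to Chan et al.~\cite{chan}, who use Chazelle's hive graph~\cite{chazelle} to enumerate, in linear space, the first distinct colors after a given array position; Lemma~\ref{lem:lists} is an elementary substitute for their structure. Nekrich and Vitter~\cite{nv} report colors by walking two lists outward from a split point and removing duplicates with a table of marks, as we do. Tolerating a constant fraction of useless entries is Chazelle's filtering search, rebuilding a piece once it has too many of them is used by Arge et al.~\cite{asv}, and sharing cells between versions of a list is standard in persistent data structures~\cite{dsst}.

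\paragraph*{Roadmap.}
Section~\ref{sec:preliminaries} fixes notation and shows how to compare pieces of the pattern with the text. Section~\ref{sec:computing} preprocesses the pattern. Section~\ref{sec:lists} builds the lists, and Section~\ref{sec:optimal} uses them to prove the theorem. Section~\ref{sec:concl} closes with some remarks.

\section{Preliminaries}
\label{sec:preliminaries}

We work on a word RAM and measure space in words of $\Theta(\log n)$ bits. Characters and tags are non-negative integers that fit in a word, and $O(k)$ means $O(1)$ when $k=0$. As usual, $T$ ends with a smallest character $\$$ that appears nowhere else in $T$ and not in $P$. We write $\LCP(X,Y)$ for the length of the longest common prefix of strings $X$ and $Y$.

Let $S_1<\dots<S_n$ be the suffixes of $T$ in lexicographic order, with $S_x=T[\SA[x]..n]$. We call $x$ a \emph{row}, and $\BWT[x]$ is the character that cyclically precedes $S_x$ in $T$. We use two standard facts (see, e.g.,~\cite{fm}).
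\begin{itemize}
\item The rows whose suffixes start with a given string form an interval.
\item For $c\neq\$$, the suffixes starting with $c$ are the strings $cS_x$ with $\BWT[x]=c$. The row of $cS_x$ is denoted $\LF(x)$, and $\LF$ maps consecutive rows of a run of $c$ in the BWT to consecutive rows.
\end{itemize}

\begin{definition}
The \emph{tag array} $\Tag[1..n]$ holds in row $x$ the tag of text position $\SA[x]$. For $1\le p\le t$, its $p$th run covers rows $s_p$ to $e_p$ and has tag $A[p]$. We set $e_0=0$ and $s_{t+1}=n+1$, and take $S_0$ and $S_{n+1}$ to be empty.
\end{definition}

The next definition is a variant of the tag statistics of~\cite{wheelermaps}. It measures LCPs to the two runs next to the best match, where the original measures them to the ends of the run containing it.

\begin{definition}
\label{def:stats}
Let $\lambda_i(x)=\LCP(P[i..m],S_x)$. An \emph{anchor} for $i$ is a row $z_i$ that maximizes $\lambda_i$. With $q_i$ the index of the tag run containing $z_i$, the \emph{anchor statistics} of $i$ are $q_i$ and
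\[
\len_i=\lambda_i(z_i),\qquad
\up_i=\lambda_i(e_{q_i-1}),\qquad
\down_i=\lambda_i(s_{q_i+1}).
\]
\end{definition}

An SLP is a grammar that generates a single string using rules of the forms $X\to YZ$ and $X\to c$. We need the following result about SLPs.

\begin{theorem}[Ganardi, Je\.z and Lohrey~\cite{balancing}]
\label{thm:balance}
An SLP with $g$ rules for a string of length $n$ can be converted, in $O(g)$ time, into one for the same string with $O(g)$ rules and a parse tree of height $O(\log n)$.
\end{theorem}

Storing Karp-Rabin fingerprints~\cite{kr} in the balanced SLP lets us compare the pattern with the text, as in~\cite{fingerprints,wheelermaps}.

\begin{lemma}
\label{lem:LCP}
There is an $O(g)$-space data structure that, after $O(m)$ time spent on $P$, computes $\LCP(W,T[y..n])$ exactly in $O(\log n)$ time for any position $y$ and any $W=P[i..j]$ that occurs in $T$.
\end{lemma}

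\begin{proof}
Take a prime $M=n^{O(1)}$ larger than $n^4$ and than every character of $T$, and let $\varphi(X)=\sum_h X[h]\,\rho^{|X|-h}\bmod M$. There are at most $n^3$ pairs of different substrings of $T$ of equal length. Each pair collides for fewer than $n$ values of $\rho$ modulo $M$, namely the roots of a nonzero polynomial of degree less than $n$. Hence some $\rho$ causes no collision, and we fix it.

We balance the SLP by Theorem~\ref{thm:balance} and store the length and fingerprint of each symbol's expansion. Given $P$, we compute $\rho^0,\dots,\rho^m$ modulo $M$ and the fingerprints of the prefixes of $P$. The identity $\varphi(XY)\equiv\varphi(X)\rho^{|Y|}+\varphi(Y)$ then gives the fingerprint of any substring of $P$ in constant time.

To answer a query, we descend to the $y$th leaf of the parse tree. That leaf and the right children hanging off the path split $T[y..n]$ into $O(\log n)$ nodes. We keep a count $h$ of matched characters, initially $0$. A node \emph{passes} if its expansion is a prefix of $W[h+1..|W|]$, in which case we add its length to $h$. Comparing lengths and fingerprints decides this in constant time, and does so exactly because both strings are substrings of $T$.

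We test the nodes from left to right and return $h$ if all of them pass. Otherwise we descend from the first node that fails: we test its left child, move to the right child if the left one passes, and move to the left child if not. The current node always starts just after the $h$ matched characters and does not pass. When it is a leaf, $h$ is therefore the answer.
\end{proof}

\section{Computing anchor statistics}
\label{sec:computing}

We find the anchors from right to left, with the matching-statistics algorithm of Boucher et al.~\cite{phoni} as adapted in~\cite{wheelermaps}. It rests on the fact that $\lambda_i$ never increases as we move away from $z_i$. Indeed, $S_x$ and $S_{z_i}$ both start with the first $\lambda_i(x)$ characters of $P[i..m]$, so every suffix between them does too.

\begin{lemma}
\label{lem:anchors}
There is an $O(g+r+t)$-space data structure that computes the anchor statistics of all positions of $P$ in $O(m\log n)$ time.
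\end{lemma}

\begin{proof}
Call a row \emph{sampled} if it is the first or last row of a run in $\BWT$ or in $\Tag$. We store the structure of Lemma~\ref{lem:LCP}, the sorted sampled rows with their $\SA$ values, and all $s_p$ and $e_p$. We also store the BWT runs sorted by character and then by first row, each with its last row and the $\LF$ value of its first row.

Suppose $z_i$ and $\len_i$ are known. The string $W=P[i..i+\len_i-1]$ occurs in $T$, and $\lambda_i(x)=\LCP(W,S_x)$ for every $x$ because no row matches further. So Lemma~\ref{lem:LCP} evaluates $\lambda_i$ at any sampled row in $O(\log n)$ time. A binary search gives $q_i$, and at most two evaluations give $\up_i$ and $\down_i$.

It remains to find $z_i$ and $\len_i$. We start from $z_{m+1}=1$ and $\len_{m+1}=0$. For $i=m,\dots,1$, let $c=P[i]$. If $c$ does not occur in the BWT, we set $z_i=1$ and $\len_i=0$. Otherwise the suffixes starting with $c$ are the strings $cS_x$ with $\BWT[x]=c$, so we may set
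\[
z_i=\LF(x),\qquad \len_i=1+\lambda_{i+1}(x)
\]
for any row $x$ that maximizes $\lambda_{i+1}(x)$ subject to $\BWT[x]=c$. If $\BWT[z_{i+1}]=c$, then $x=z_{i+1}$ will do. If not, a maximizer is the nearest row holding $c$ on one side of $z_{i+1}$ or the other. These (at most two) rows are ends of BWT runs, so we can evaluate $\lambda_{i+1}$ at them and keep the better one. One binary search for $(c,z_{i+1})$ among the BWT runs tells us which case applies and finds the runs containing the candidates, and $\LF(x)$ follows from the offset of $x$ in its run. Each position thus takes $O(\log n)$ time.
\end{proof}

\section{Skipping repeated tags}
\label{sec:lists}

We would like to store, for each $q$, the distinct tags of $A[1..q]$ in the order in which a scan leftward from $q$ meets them. The lists for $q-1$ and $q$ differ by one insertion at the front and at most one deletion. The insertion lets the two lists share all old cells, but the deletion forces us to copy the cells in front of the deleted one. We therefore postpone deletions until they remove more cells than we have to copy.

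In the lemma below, each cell holds an index $p$ and one pointer, and its tag is $A[p]$. Different lists may share their tails.

\begin{lemma}
\label{lem:lists}
For any array $A[1..t]$ there are singly linked lists $U_0,\dots,U_t$, with at most $2t$ cells altogether, such that for every $q$:
\begin{enumerate}
\item[(a)] $U_q$ is a decreasing sequence of indices from $[1..q]$ that includes the last occurrence of each tag of $A[1..q]$;
\item[(b)] any prefix of $U_q$ with $h$ distinct tags has at most $2h$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0$ be empty. To build $U_q$, put a new cell with index $q$ in front of $U_{q-1}$ and then apply the following rule for as long as possible.
\begin{quote}
If a prefix of the current list has $h$ distinct tags and more than $2h$ cells, replace it by $h$ new cells. These are copies, in order, of its first cell with each tag, and the last copy points to the rest of the list.
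\end{quote}
No existing cell is modified, so the earlier lists stay intact.

A replacement that creates $h$ cells shortens the current list by more than $h$. Over the whole construction, the current list grows only $t$ times, by one cell each time. Hence the process terminates, and the replacements create at most $t$ cells in addition to the $t$ inserted ones.

The rule preserves the order of the indices, and drops an index only if a larger one with the same tag remains. This gives (a) by induction on $q$, and (b) is the condition for stopping.
\end{proof}

Figure~\ref{fig:lists} shows an example. Applying the lemma to $A$ in reverse gives lists $D_1,\dots,D_{t+1}$, also with at most $2t$ cells. The list $D_q$ is an increasing sequence of indices from $[q..t]$, includes the first occurrence of each tag of $A[q..t]$, and satisfies (b).

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
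  cell/.style={draw,minimum width=10mm,minimum height=6mm}]
\node[cell,label=above:{$U_1$}] (u1) at (0,1.1) {$1\ \gamma$};
\node[cell,label=above:{$U_2$}] (u2) at (1.7,1.1) {$2\ \alpha$};
\node[cell,label=above:{$U_3$}] (u3) at (3.4,1.1) {$3\ \beta$};
\node[cell,label=above:{$U_4$}] (u4) at (5.1,1.1) {$4\ \alpha$};
\node[cell,label=above:{$U_5$}] (u5) at (6.8,1.1) {$5\ \beta$};
\node[cell,fill=black!15] (v5) at (6.8,0) {$5\ \beta$};
\node[cell,fill=black!15,label=above:{$U_6$}] (v6) at (8.5,0) {$6\ \alpha$};
\node[cell,label=above:{$U_7$}] (v7) at (10.2,0) {$7\ \gamma$};
\draw[->] (u5) -- (u4); \draw[->] (u4) -- (u3);
\draw[->] (u3) -- (u2); \draw[->] (u2) -- (u1);
\draw[->] (v7) -- (v6); \draw[->] (v6) -- (v5);
\draw[->] (v5) -| (u1);
\end{tikzpicture}
\caption{The lists for $A=\gamma\alpha\beta\alpha\beta\alpha\gamma$, each named above its first cell. Inserting $6$ creates the prefix $6,5,4,3,2$, which has five cells and only two tags. It is replaced by the two shaded cells.}
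\label{fig:lists}
\end{figure}

\section{Reporting tags in optimal time}
\label{sec:optimal}

To tell a walk where to stop, we give each cell a \emph{weight}. If a cell has index $p$ and the cell it points to has index $p'$, its weight is
\[
\LCP(S_{e_p},S_{e_{p'}})\ \text{ in the lists $U$},\qquad
\LCP(S_{s_p},S_{s_{p'}})\ \text{ in the lists $D$}.
\]
A cell that points nowhere has weight $0$. Each cell has a single pointer, however many lists share it, so it needs a single weight.

\begin{theorem}[Bal\'a\v{z} et al.~\cite{wheelermaps}]
\label{thm:main}
Let $T[1..n]$ be a tagged text generated by a given SLP with $g$ rules, and let its BWT and its tag array have $r$ and $t$ runs. There is a data structure of $O(g+r+t)$ words that, after spending $O(m\log n)$ time on a pattern $P[1..m]$, answers each query $(i,j)$ with the $k$ distinct tags of the occurrences of $P[i..j]$ in $T$ in $O(k)$ time. The answers are always correct and the time bounds hold in the worst case.
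\end{theorem}

\begin{proof}
We store the structure of Lemma~\ref{lem:anchors}, the array $A$, and the weighted lists $U$ and $D$ with pointers to their first cells. We preprocess $P$ by computing its anchor statistics. Given $1\le i\le j\le m$, we set $\ell=j-i+1$ and $q=q_i$ and proceed as follows.
\begin{enumerate}
\item If $\len_i<\ell$, report nothing and stop. Otherwise collect $A[q]$.
\item If $\up_i\ge\ell$, walk along $U_{q-1}$, collecting the tag of each cell, up to and including the first cell of weight less than $\ell$.
\item If $\down_i\ge\ell$, do the same along $D_{q+1}$.
\end{enumerate}

Say that a row $x$ \emph{matches} if $S_x$ starts with $P[i..j]$, that is, if $\lambda_i(x)\ge\ell$. If $\len_i<\ell$, no row matches. Otherwise the matching rows form an interval containing $z_i$. This interval meets the tag runs $a,\dots,b$ for some $a\le q\le b$, and the answer is the set of tags in $A[a..b]$.

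For $p<q$, row $e_p$ lies before $z_i$, so it matches if and only if $p\ge a$. Step~2 is therefore executed exactly when $a<q$, and then it starts at index $q-1$ by (a). If row $e_p$ matches, then row $e_{p'}$ matches if and only if $\LCP(S_{e_p},S_{e_{p'}})\ge\ell$. So the walk visits precisely the prefix of $U_{q-1}$ whose indices are at least $a$. Every tag of $A[a..q-1]$ has its last occurrence in $A[1..q-1]$ at such an index. By (a), the walk thus collects exactly the tags of $A[a..q-1]$, and by (b) it visits at most $2k$ cells.

Symmetrically, for $p>q$, row $s_p$ matches if and only if $p\le b$. Step~3 therefore collects exactly the tags of $A[q+1..b]$ and visits at most $2k$ cells.

We have now collected the right set of tags, with at most $4k+1$ entries counting repetitions. To remove the repetitions, we number the at most $t$ distinct tags at construction time and keep one bit for each, initially $0$. We report a collected tag and set its bit only if the bit is still $0$. A second pass over the collected tags clears the bits for the next query. The query takes $O(k)$ time in total.
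\end{proof}

\section{Discussion and future work}
\label{sec:concl}

Once the pattern is preprocessed, a query reads four numbers, follows pointers and compares weights with $j-i+1$. It needs neither the BWT nor the SLP, and the lists can be combined with any other way of computing the anchor statistics. We have not implemented them, and it would be interesting to compare them on pangenomic data with methods that first compute a BWT interval.

The theorem, in its original form as in ours, does not bound the construction time. Every step above can be carried out in time polynomial in $n$, and we have not tried to optimize this. For instance, rescanning the current list after each of the at most $2t$ insertions and replacements builds the lists of Lemma~\ref{lem:lists} in $O(t^2)$ time. Finally, Bal\'a\v{z} et al.\ also treat counting tags, finding the most frequent ones, and filtering them by frequency. Our lists discard multiplicities, and we leave open whether those further results have similarly elementary proofs.

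\end{document}
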